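\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\DT{\mathrm{DT}}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pd{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We construct a quiver with polynomial potential whose Donaldson--Thomas invariant in dimension $(1,n)$ is $2^{n^2}$. Numerical Donaldson--Thomas invariants of a fixed quiver with potential thus need not obey an exponential bound, and the associated stability data need not be analytic. We also settle the hypothesis of Kontsevich and Soibelman that stability data are analytic precisely when their invariants are exponentially bounded. It is false, already for Kronecker quivers, and the optimal bound on the invariants of analytic stability data is $\exp O(|\gamma|\log|\gamma|)$.
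\end{abstract}

\title{Superexponential growth of Donaldson--Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Wall-crossing formulae assemble Donaldson--Thomas invariants into formal automorphisms of a torus. Before these can be used in Riemann--Hilbert problems \cite{Bri} or in resurgence, they have to converge. With this in view, Kontsevich and Soibelman \cite{KS3} introduced analytic stability data on the Lie algebra of vector fields on a torus, and showed that these form an open and closed subset of all stability data. In \cite[\S 1.1]{KS3} they name Donaldson--Thomas theory as an expected source of such data, and they put forward the hypothesis that analyticity is equivalent to an exponential bound on the invariants $a(\gamma)$.

This leaves two questions. Are the invariants of a quiver with potential exponentially bounded? Are exponential bounds and analyticity the same condition? There is a good deal of evidence for exponential growth: see \cite{Wei} for Kronecker quivers, and \cite{Rei,Mai} for functional equations, algebraicity and the resulting asymptotics. The much larger degeneracies found by Denef and Moore \cite{DM} come from letting the number of arrows grow with the charge. We know of no earlier example of superexponential growth for the integer invariants of a fixed quiver with potential.

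Both questions have negative answers. Our main result is Theorem \ref{mainthm}, which gives an explicit quiver with two vertices and a polynomial potential with rational coefficients such that
\[
\DT(1,n)=2^{n^2}
\]
for all $n\ge 1$ and every stability condition. The moduli space is a disjoint union of $2^{n^2}$ affine spaces. There is a variant without loops or $2$-cycles, whose stability data are not analytic (Corollary \ref{noloopcor}). For coprime dimension vectors, no quiver with potential can do better than $\exp O(|d|^2)$ (Proposition \ref{upperprop}).

The difficulty is that we have only a fixed number of matrix equations with which to encode $n^2$ independent choices. This would be easy if matrices could be multiplied entry by entry. Strassen \cite{Str} showed that quadratic weights degenerate matrix multiplication to an entrywise product on about $3n^2/4$ entries. We use a cyclic form of his construction, which involves all the entries and whose error is small uniformly in $n$. The weights are themselves the unique solution of finitely many non-commutative equations independent of $n$.

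For the second question, Theorem \ref{kronthm} shows that the Joyce--Song invariants of the Kronecker quiver with $k\ge 2$ arrows, for the trivial stability condition, admit no exponential bound, although the stability data are analytic. The obstruction is divergence of a logarithm. In one variable that phenomenon is classical \cite{Bak,Eca}, and the point here is that it occurs for the Hamiltonian data of Donaldson--Thomas theory. Analyticity is instead equivalent to a uniform exponential bound on the ray automorphisms (Proposition \ref{criterionprop}). This gives the hypothesis for Hamiltonian data away from walls, and in general gives the bound $\exp O(|\gamma|\log|\gamma|)$, which is attained (Corollary \ref{gevreycor} and Example \ref{sharpex}).

\medskip
Section \ref{analyticsn} establishes the criterion for analyticity, by estimates in weighted $\ell^1$ algebras. In Section \ref{logsn} we give the counterexamples to the hypothesis. Section \ref{quiversn} contains the construction of the quiver with potential, and uses Section \ref{analyticsn} only to deduce the failure of analyticity.

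\subsection*{Notation}

We work over $\Cx$. Throughout, $\Gamma$ is a lattice, and $|-|$ is a norm on $\Gamma_{\R}$ with $|\gamma|\ge 1$ for all non-zero $\gamma\in\Gamma$. We also write $|-|$ for the operator norm on $\Gamma^*:=\mathrm{Hom}(\Gamma,\Cx)$. Paths in quivers are composed like linear maps, and representations are finite-dimensional but not necessarily nilpotent.

\tableofcontents

\section{Analytic stability data}\label{analyticsn}

\subsection{Formal automorphisms}

The Lie algebra $\Vect_{\Gamma}$ of derivations of $\Cx[\Gamma]$ is spanned by the operators $x^{\gamma}\pd_{\xi}\colon x^{\mu}\mapsto \xi(\mu)x^{\gamma+\mu}$, for $\gamma\in\Gamma$ and $\xi\in\Gamma^*$. We identify each of its graded pieces with $\Gamma^*$.

Fix a linear form $h$ on $\Gamma_{\R}$, and set
\[
\cC:=\{\gamma\in\Gamma\setminus\{0\} ~:~ h(\gamma)\ge|\gamma|\}.
\]
This set is closed under addition, and $h$ is comparable to the norm on it. Series $a=\sum_{\gamma\in\cC}a(\gamma)x^{\gamma}$ with coefficients in $\Gamma^*$ form a pro-nilpotent Lie algebra. Write $\cG$ for the associated group, with multiplication given by composition of operators.

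\begin{definition}
For such a series $c$, and for $\mu\in\Gamma$ and $t\in\R$, set
\[
c[\mu]:=\sum_{\gamma}c(\gamma)(\mu)x^{\gamma},\qquad \|c\|_t:=\sum_{\gamma}|c(\gamma)|e^{-th(\gamma)}.
\]
Given $g\in\cG$, define the series $c_g$ by $g(x^{\mu})=x^{\mu}\exp(c_g[\mu])$. Say that $g$ is \emph{analytic} if $\|c_g\|_t<\infty$ for some $t$.
\end{definition}

Thus $g$ is analytic if and only if $|c_g(\gamma)|\le C^{|\gamma|}$ for some $C$, in which case $\|c_g\|_t\to 0$ as $t\to\infty$. If we write
\[
\Phi(c,f):=\sum_{\gamma}f(\gamma)x^{\gamma}\exp(c[\gamma]),
\]
then the group law takes the form
\begin{equation}\label{laweq}
c_{gk}=c_g+\Phi(c_g,c_k).
\end{equation}

The last part of the following lemma is a non-linear version of the classical argument for Birkhoff factorisation near the identity in the Wiener algebra.

\begin{lemma}\label{normlemma}
The following hold for all $t$.
\begin{enumerate}
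\item If $\|c\|_t\le 1$, then $\|\Phi(c,f)\|_t\le\|f\|_{t-1}$.
\item If $\sum_{i=1}^m\|c_{g_i}\|_{t-1}\le 1$, then $\|c_{g_1\cdots g_m}\|_t\le 1$.
\item If $\|a\|_{t-1}\le 1$, then $\|c_{\exp a}\|_t\le 1$.
\item If $\|c_k\|_{t-1}\le 1$, and the series $c_g$ and $c_{gk}$ have disjoint supports, then $\|c_g\|_t\le 1$ and $\|c_{gk}\|_t\le 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The norm $\|-\|_t$ is submultiplicative on scalar series, so $\|c\|_t\le 1$ gives $\|\exp c[\gamma]\|_t\le e^{|\gamma|}\le e^{h(\gamma)}$ for $\gamma\in\cC$. This proves (1). Induction using \eqref{laweq} then gives $\|c_{g_1\cdots g_j}\|_t\le\sum_{i\le j}\|c_{g_i}\|_{t-1}$, proving (2).

Write $c^{\le m}$ for the part of $c$ on which $h\le m$. Since $h\ge 1$ on $\cC$, we have $c^{\le 0}=0$ and $\Phi(c,f)^{\le m}=\Phi(c^{\le m-1},f)^{\le m}$. By \eqref{laweq},
\begin{equation}\label{floweq}
c_{\exp(sa)}=\int_0^s\Phi(c_{\exp(ra)},a)\,dr.
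\end{equation}
Hence (1) and induction on $m$ give $\|c_{\exp(sa)}^{\le m}\|_t\le 1$ for all $s\in[0,1]$, proving (3).

In the situation of (4), disjointness of supports and \eqref{laweq} give
\[
\|c_g^{\le m}\|_t+\|c_{gk}^{\le m}\|_t=\|\Phi(c_g^{\le m-1},c_k)^{\le m}\|_t,
\]
and the same induction bounds this by $1$.
\end{proof}

\subsection{A criterion for analyticity}

Recall from \cite[\S 2]{KS1} that stability data on $\Vect_{\Gamma}$ consist of a homomorphism $Z\colon\Gamma\to\Cx$ and elements $a(\gamma)\in\Gamma^*$ for $\gamma\ne 0$, such that $|\gamma|\le C|Z(\gamma)|$ whenever $a(\gamma)\ne 0$, for some constant $C$.

A strict sector is a sector $V\subset\Cx\setminus\{0\}$ of angle less than $\pi$, possibly a ray. For such $V$ we may choose $h$ so that $\cC$ contains every $\gamma\in Z^{-1}(V)$ with $a(\gamma)\ne 0$. Each ray $l\subset V$ then gives an element
\[
A_l:=\exp\Big(\sum_{Z(\gamma)\in l}a(\gamma)x^{\gamma}\Big)\in\cG,
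\]
and $A_V$ is defined to be their product in clockwise order.

\begin{definition}\label{analyticdef}
Stability data are \emph{analytic} if $\Cx\setminus\{0\}$ can be partitioned into finitely many strict sectors $V$ for which $A_V$ is analytic. They are \emph{exponentially bounded} if there exists $C$ with $|a(\gamma)|\le C^{|\gamma|}$ for all $\gamma$.
\end{definition}

\begin{proposition}\label{criterionprop}
The following conditions on stability data are equivalent.
\begin{enumerate}
\item They are analytic.
\item There exists $C$ with $|c_{A_l}(\gamma)|\le C^{|\gamma|}$ for all rays $l$ and all $\gamma$.
\item The element $A_V$ is analytic for every strict sector $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1), take a sector $V$ of the partition, and choose $t$ with $\|c_{A_V}\|_t\le 1$. Given a ray $l\subset V$, write $V=V_1\sqcup l\sqcup V_2$ in clockwise order. For any subsector $U$, the series associated to $A_U^{\pm 1}$ are supported in $Z^{-1}(U)$, because $U$ is closed under addition. We may therefore apply Lemma \ref{normlemma}(4) in turn to the identities
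\[
A_{V_1}^{-1}\cdot A_V=A_{l\sqcup V_2},\qquad A_l^{-1}\cdot A_{l\sqcup V_2}=A_{V_2},\qquad A_l\cdot A_l^{-1}=1.
\]
This gives $\|c_{A_{l\sqcup V_2}}\|_{t+1}\le 1$, then $\|c_{A_l^{-1}}\|_{t+2}\le 1$, and finally $\|c_{A_l}\|_{t+3}\le 1$. Since $t$ is independent of $l$, we have (2).

Assume (2). Each $\gamma$ contributes to at most one ray, so $\sum_{l\subset V}\|c_{A_l}\|_{t-1}\le 1$ for large $t$. As $A_V$ is a coefficientwise limit of finite products, Lemma \ref{normlemma}(2) gives $\|c_{A_V}\|_t\le 1$. This is (3), which clearly implies (1).
\end{proof}

\begin{remark}
In \cite{KS3}, stability data are represented by group elements attached to overlapping sectors, and analyticity is imposed on a representative. The elements $A_V$ are recovered from a representative by finitely many group operations and factorisations along rays. These preserve analyticity by Lemma \ref{normlemma}, so we obtain the same notion. Analyticity of factors is already proved in \cite{KS3}; the feature we need is uniformity in the ray.
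\end{remark}

\begin{definition}
Given a skew form $\langle-,-\rangle$ on $\Gamma$, write $\vartheta_{\gamma}:=x^{\gamma}\pd_{\langle\gamma,-\rangle}$, so that $[\vartheta_{\alpha},\vartheta_{\beta}]=\langle\alpha,\beta\rangle\vartheta_{\alpha+\beta}$. Stability data are \emph{Hamiltonian} if each $a(\gamma)$ is a multiple of $\langle\gamma,-\rangle$. Say that $Z$ is \emph{generic} if $\langle\alpha,\beta\rangle=0$ whenever $Z(\alpha)$ and $Z(\beta)$ lie on the same ray.
\end{definition}

The first statement below is the easy half of the hypothesis of Kontsevich and Soibelman; a version for BPS structures appears in \cite{Bri}.

\begin{corollary}\label{genericcor}
Exponentially bounded stability data are analytic. The converse holds for Hamiltonian stability data with generic $Z$.
\end{corollary}
\begin{proof}
By Lemma \ref{normlemma}(3), an exponential bound implies condition (2) of Proposition \ref{criterionprop}. In the generic Hamiltonian case, $a=\log A_l$ satisfies $a[\gamma]=0$ for every $\gamma$ in its support. Then \eqref{floweq} gives $c_{A_l}=\log A_l$, so condition (2) is exactly the exponential bound.
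\end{proof}

\begin{corollary}\label{gevreycor}
For any analytic stability data, there exists $C$ such that
\[
|a(\gamma)|\le\exp\big(C|\gamma|\log(1+|\gamma|)\big)\quad\text{for all }\gamma.
\]
\end{corollary}
\begin{proof}
It suffices to work in one strict sector, where we may choose $t\ge 0$ with $\|c_{A_l}\|_t\le 1$ for all $l$. Take $\gamma\in\cC$ with $Z(\gamma)\in l$, and set $m:=\lceil h(\gamma)\rceil$. Since $h\ge 1$, we have $\|c_{A_l}\|_{t+\log m}\le 1/m$. By Lemma \ref{normlemma}(2), the function $p(s):=c_{A_l^s}(\gamma)$ thus satisfies $|p(s)|\le(e^{t+1}m)^m$ for $s=1,\ldots,m$. It is a polynomial of degree at most $m$ with $p(0)=0$, so
\[
a(\gamma)=p'(0)=\sum_{s=1}^m\frac{(-1)^{s-1}}{s}\binom{m}{s}p(s).
\]
Hence $|a(\gamma)|\le(2e^{t+1}m)^m$.
\end{proof}

\subsection{Quivers with potential}\label{DTsn}

We now recall the facts we need from \cite{Beh}, \cite[\S 7]{JS} and \cite{KS1,KS2}. Let $Q$ be a finite quiver and $W$ a finite linear combination of cycles in $Q$. Let $\Gamma$ be the lattice of dimension vectors, and take $Z$ sending the vertices to the upper half plane. A representation is semistable if no non-zero subrepresentation has larger phase. A \emph{Jacobi module} is a representation which is a critical point of $\tr W$.

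If all semistable Jacobi modules of dimension $d$ are stable, then their moduli scheme $M_W(d)$ is the critical scheme of $\tr W$ on the smooth variety $M(d)$ of stable representations, and
\[
\DT(d):=\chi(M_W(d),\nu)\in\Z.
\]
Here $\nu$ is Behrend's function. It is $(-1)^r$ at a smooth point of local dimension $r$, and in general $\nu(p)=(-1)^{\dim M(d)}(1-\chi(F_p))$, for $F_p$ the Milnor fibre of $\tr W$ at $p$.

When the cycles in $W$ have length at least $3$, Joyce and Song extend this to rational numbers $\DT(d)$ defined for all $d$. Let $\chi_Q$ be the Euler form and $\langle-,-\rangle$ its antisymmetrisation. The vector fields $(-1)^{\chi_Q(d,d)+1}\DT(d)\vartheta_d$ then define Hamiltonian stability data, supported in a strict sector $V$. The wall-crossing formula says that $A_V$ is independent of $Z$. Conventions differ on the sign of the skew form and the order of the product, but this will not affect us.

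\section{Divergent logarithms}\label{logsn}

\subsection{Sharpness of the factorial bound}

\begin{example}\label{sharpex}
Take $\Gamma=\Z^2$ with its standard skew form, and let $Z$ send both basis vectors to $i$. Given $\epsilon_m\in\{0,1\}$, consider the Hamiltonian stability data whose only non-trivial ray has
\[
A_l=\exp(\vartheta_{(1,0)})\exp\Big(\sum_{m\ge 1}\epsilon_m\vartheta_{(0,m)}\Big).
\]
They are analytic by Lemma \ref{normlemma}.

The part of $\log(e^ae^b)$ linear in $b$ is given by applying the series $z/(1-e^{-z})$ in $z=\operatorname{ad}a$ to $b$. We also have $(\operatorname{ad}\vartheta_{(1,0)})^j\vartheta_{(0,m)}=m^j\vartheta_{(j,m)}$. For even $m$, the coefficient of $\vartheta_{(m,m)}$ in $\log A_l$ is therefore
\[
\pm 2\zeta(m)(m/2\pi)^m\epsilon_m+(\text{a function of }\epsilon_1,\ldots,\epsilon_{m-1}).
\]
Choosing the $\epsilon_m$ recursively, we can make this at least $(m/2\pi)^m$ in modulus for every even $m$. Thus Corollary \ref{gevreycor} is optimal up to the value of $C$.
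\end{example}

\subsection{Kronecker quivers}

Let $Q$ have two vertices joined by $k$ parallel arrows, and take $W=0$. In one chamber the only stable representations are the two simple ones, and their $n$-fold multiples have $\DT=1/n^2$. Writing $x=x^{(1,0)}$ and $y=x^{(0,1)}$, the corresponding ray automorphisms are
\[
(x,y)\mapsto(x,y(1+x)^k),\qquad (x,y)\mapsto(x(1+y)^{-k},y).
\]
For the trivial stability condition, in which the two vertices have the same phase, there is a single ray. By the wall-crossing formula, its automorphism is the composite
\[
\phi(x,y)=(x',y'),\qquad y'=y(1+x)^k,\quad x'=x(1+y')^{-k}.
\]
A change of conventions only inverts $\phi$ or conjugates it by an analytic map.

\begin{lemma}\label{periodiclemma}
For $k\ge 2$ and $m\ge 1$, the equations
\[
y_{j+1}=y_j(1+x_j)^k,\qquad x_j=x_{j+1}(1+y_{j+1})^k\qquad (j\in\Z/m)
\]
have only finitely many solutions in $(\Cx^*)^{2m}$.
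\end{lemma}
\begin{proof}
Otherwise there is a non-constant solution in non-zero rational functions on a smooth connected projective curve. If the $x_j$ were all constant, the second equation would make the $y_j$ constant, so some $x_j$ has a pole at a point $p$. Write $X_j,Y_j,X_j',Y_j'$ for the values of $-\mathrm{ord}_p$ on $x_j,y_j,1+x_j,1+y_j$ respectively. Then
\[
Y_{j+1}=Y_j+kX_j',\qquad X_{j+1}=X_j-kY_{j+1}'.
\]
Moreover $X_j'=\max(X_j,0)$ unless $X_j=0$, and similarly for $Y_j'$.

If the $X_j$ are all equal, then they are positive and $Y_j$ is strictly increasing, contradicting periodicity. We may thus choose $j$ with $X_j$ maximal and $X_{j-1}<X_j$. Then $Y_j'<0$, which forces $Y_j=0$. It follows that
\[
Y_{j+1}=kX_j>0,\qquad X_{j+1}=(1-k^2)X_j<0.
\]
From this index onwards, $Y$ is constant and $X$ is strictly decreasing, again contradicting periodicity.
\end{proof}

The following proof is an instance of Poincar\'e's argument that resonances obstruct integrability.

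\begin{theorem}\label{kronthm}
For $k\ge 2$, the stability data of the $k$-Kronecker quiver with trivial stability condition are analytic but not exponentially bounded. In particular, its Joyce--Song invariants satisfy $\limsup_{|d|\to\infty}|\DT(d)|^{1/|d|}=\infty$.
\end{theorem}
\begin{proof}
Analyticity is clear from the formula for $\phi$. The logarithm of $\phi$ is a formal vector field
\[
\xi=xH_x\cdot y\pd_y-yH_y\cdot x\pd_x,
\]
where the power series $H$ has coefficients $\pm k\,\DT(d)$. Suppose that these are exponentially bounded. Then $H$ converges near the origin, and on a smaller neighbourhood $\phi$ is the time-one flow of $\xi$. The field vanishes along $y=0$, and comparing derivatives in the $y$ direction there gives $xH_x(x,0)=k\log(1+x)$.

For large $m$, the point $(x_0,0)$ with $k\log(1+x_0)=2\pi i/m$ lies in this neighbourhood. Since $H_x(x_0,0)\ne 0$, the level curve of $H$ through it is smooth, with local co-ordinate $y$. The field $\xi$ is tangent to that curve, and restricts to $\big((2\pi i/m)y+O(y^2)\big)\pd_y$. A holomorphic vector field in one variable is linearisable at a simple zero, so $\phi^m$ is the identity on the curve near $(x_0,0)$. Its points with $y\ne 0$ give infinitely many solutions of the equations of Lemma \ref{periodiclemma}, a contradiction.
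\end{proof}

\begin{remark}
By Corollary \ref{genericcor}, the same quiver is exponentially bounded on both sides of the wall. Exponential boundedness is therefore not a closed condition on stability data, in contrast to analyticity.
\end{remark}

\section{A quiver with potential of maximal growth}\label{quiversn}

\subsection{An approximately entrywise product}

Fix $q:=1/100$. We index $n\times n$ matrices by $0,\ldots,n-1$, and write $J$ for the matrix all of whose entries are $1$.

\begin{definition}
Define a bilinear operation $\beta$ on $n\times n$ matrices by
\[
\beta(x,y)_{ab}:=\sum_{c=0}^{n-1}\big(q^{(a+b-c)^2}+q^{(a+b-c-n)^2}\big)x_{ac}y_{cb}.
\]
\end{definition}

The first weight is that of Strassen's degeneration \cite{Str}. The second supplies a dominant term when $a+b\ge n$.

\begin{proposition}\label{countprop}
The scheme defined by $\beta(x,y)=0$ and $\beta(x-J,y-J)=0$ consists of exactly $2^{n^2}$ reduced points.
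\end{proposition}
\begin{proof}
For each $(a,b)$, exactly one of the $2n$ exponents in the definition of $\beta$ vanishes, and it occurs when $c$ is the residue of $a+b$ modulo $n$. For that value of $c$, set $\xi_{ab}:=x_{ac}$ and $\eta_{ab}:=y_{cb}$. This just permutes the entries of $x$ and of $y$. In the supremum norm, we then have
\[
\beta(x,y)_{ab}=\xi_{ab}\eta_{ab}+\rho(\xi,\eta)_{ab},\qquad \|\rho(\xi,\eta)\|\le\delta\|\xi\|\|\eta\|,
\]
where $\rho$ is bilinear and $\delta=4\sum_{j\ge 1}q^{j^2}<1/20$.

Fix a matrix $\epsilon$ with entries in $\{0,1\}$, and write $\xi=\epsilon+s$ and $\eta=J-\epsilon+t$. Set $\rho':=\rho(\xi,\eta)$ and $\rho'':=\rho(\xi-J,\eta-J)$. Omitting the subscripts $ab$, our equations become
\[
(s,t)=\begin{cases}(-st-\rho',\ st+\rho'') & \text{at entries where }\epsilon=0,\\ (st+\rho'',\ -st-\rho') & \text{at entries where }\epsilon=1.\end{cases}
\]
On the polydisc $\|s\|,\|t\|\le 1/4$, the right-hand side has norm at most $\frac{1}{16}+\frac{25}{16}\delta<\frac14$, and Lipschitz constant at most $\frac12+\frac52\delta<1$. There is thus a unique solution in the polydisc. It lies in the interior, and it is non-degenerate because the derivative of the right-hand side has norm less than $1$. The polydiscs for different $\epsilon$ are disjoint, so we have found $2^{n^2}$ reduced isolated points.

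On the other hand, $\beta(x,y)-\beta(x-J,y-J)$ has degree at most $1$. Our scheme is therefore cut out by $n^2$ quadratic and $n^2$ affine-linear equations. By B\'ezout's inequality \cite[Example 12.3.1]{Ful}, the number of its irreducible components, of whatever dimension, is at most the product $2^{n^2}$ of the degrees. There are thus no other components.
\end{proof}

\subsection{Generating the weights}

We now express this system by relations which do not depend on $n$. The first of them is the rank one condition familiar from Calogero--Moser spaces \cite{Wil}.

\begin{definition}\label{reldef}
Let $Q^0$ be the quiver with vertices $0$ and $1$, an arrow $u\colon 0\to 1$, three arrows $v_0,v_1,v_2\colon 1\to 0$, and twelve loops
\[
N,\ S_0,\ S_1,\ S_2,\ K,\ G,\ L,\ D,\ E,\ F,\ X,\ Y
\]
at the vertex $1$. Write $I$ for the empty path at that vertex, and set
\[
T_0:=I,\quad T_1:=(q^2-1)K,\quad T_2:=qKG-G,\quad B(X,Y):=DXYD+XEY.
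\]
Consider the following $23$ relations, where $i=0,1,2$:
\begin{gather}
S_iN-NS_i=T_i-uv_i,\qquad S_iu=0,\qquad v_iN=0;\tag{R1}\\[4pt]
\begin{aligned}
KN&=q^2NK, & Ku&=u,\\
GN&=qNKG, & Gu&=u,\\
LN&=NL, & Lu&=u+uv_1u,\\
DN&=NLD, & Du&=u,\\
EN&=NLE, & Eu&=u+uv_2u;
\end{aligned}\tag{R2}\\[4pt]
(KFN-F)S_0=0,\qquad (I-N)Fu=u;\tag{R3}\\[4pt]
B(X,Y)=0,\qquad B(X-FG,Y-F)=0.\tag{R4}
\end{gather}
Write $\Lambda$ for the quotient of the path algebra of $Q^0$ by these relations.
\end{definition}

\begin{lemma}\label{rigidlemma}
Let $R$ be a local Artinian $\Cx$-algebra with residue field $\Cx$, and let $n\ge 1$. Up to isomorphism, there is exactly one way to represent the arrows other than $X,Y$ on free $R$-modules $V_0,V_1$ of ranks $1,n$ so that \textup{(R1)--(R3)} hold. In a suitable basis, it has
\[
G=\mathrm{diag}(q^{a^2}),\quad D=\mathrm{diag}(q^{2na}),\quad E=q^{n^2}D,\quad F_{cb}=q^{-2bc}.
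\]
Its only automorphisms are scalars.
\end{lemma}
\begin{proof}
Identify $V_0$ with $R$, and set $e_a:=N^au$ for $a\ge 0$. Taking the trace of (R1) gives $v_0u=n$, and induction then gives
\[
S_0e_0=0,\qquad S_0e_a=(a-n)e_{a-1}\quad(a\ge 1).
\]
When $R=\Cx$, the operators $S_0$ and $N$ descend to the quotient of $V_1$ by the span of the $e_a$. Their commutator on it is the identity, so taking traces shows that the quotient is zero. Thus $e_0,\ldots,e_{n-1}$ is a basis, and the same follows for all $R$ by Nakayama's lemma.

The operator $NS_0$ is diagonal in this basis, with kernel $Re_0$, and it kills $e_n$. Since $v_0e_n=0$ and $v_0e_0=n$, we deduce that $e_n=0$. This determines $N$, $S_0$ and $v_0$.

The first two rows of (R2) now give $Ke_a=q^{2a}e_a$ and $Ge_a=q^{a^2}e_a$. Each $T_i$ is therefore diagonal, say with entries $t_a$. The relations (R1) force $v_i=(\tr T_i)e_0^*$ and
\[
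S_ie_a=(t_0+\cdots+t_{a-1}-\tr T_i)e_{a-1}\quad(1\le a\le n).
\]
The coefficient vanishes for $a=n$, so these formulae are consistent with $e_n=0$ and do solve (R1). The traces telescope, giving $1+v_1u=q^{2n}$ and $1+v_2u=q^{n^2}$. The remaining rows of (R2) then give $L=q^{2n}I$ and the stated values of $D$ and $E$. Conversely, these operators satisfy (R2), since both sides of each relation in its first column kill $e_{n-1}$.

Finally, the image of $S_0$ is spanned by $e_0,\ldots,e_{n-2}$. Hence (R3) says precisely that $Fe_0=\sum_ce_c$ and that $Fe_{b+1}=K^{-1}Fe_b$ for $b\le n-2$, which is the stated formula for $F$. An automorphism is determined by its action on $V_0$, because the $e_a$ span $V_1$.
\end{proof}

\begin{proposition}\label{moduleprop}
For $n\ge 1$, there are no $\Lambda$-modules of dimension $(0,n)$. Every $\Lambda$-module of dimension $(1,n)$ is simple, and their moduli scheme consists of $2^{n^2}$ reduced points.
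\end{proposition}
\begin{proof}
In dimension $(0,n)$, (R1) gives $[S_0,N]=I$, which is impossible. A proper non-zero submodule in dimension $(1,n)$ would give such a module, either as itself or as the quotient. This proves simplicity.

By Lemma \ref{rigidlemma}, it remains to solve (R4) for $X$ and $Y$, with the other operators fixed. Write
\[
X_{ac}=q^{c^2-2ac}x_{ac},\qquad Y_{cb}=q^{-2bc}y_{cb},
\]
so that $X=FG$ corresponds to $x=J$, and $Y=F$ to $y=J$. For $s=a+b$ we have
\[
B(X,Y)_{ab}=\sum_c\big(q^{2ns}+q^{n^2+2nc}\big)q^{c^2-2cs}x_{ac}y_{cb}=q^{2ns-s^2}\beta(x,y)_{ab}.
\]
Thus (R4) is the system of Proposition \ref{countprop}. Taking $R=\Cx$ counts the points, and taking $R$ to be the dual numbers shows that their tangent spaces vanish.
\end{proof}

\subsection{The potential}

We pass from relations to a potential in the standard way; see for instance \cite{Kel}.

\begin{definition}
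Regard each relation of Definition \ref{reldef} as an element $r$ of the path algebra, by subtracting one side from the other. Form $Q$ from $Q^0$ by adding an arrow $r^*$ from the target of $r$ to its source, for each $r$. Set $W:=\sum_r r^*r$.
\end{definition}

Eleven relations go from $1$ to $1$, nine from $0$ to $1$, and three from $1$ to $0$. Thus $Q$ has $23$ loops at the vertex $1$, four arrows $0\to 1$ and twelve arrows $1\to 0$.

\begin{theorem}\label{mainthm}
For every $n\ge 1$ and every stability condition, all Jacobi modules of $(Q,W)$ of dimension $(1,n)$ are stable, and $M_W(1,n)$ is a disjoint union of $2^{n^2}$ copies of $\bA^{8n}$. In particular,
\[
\DT(1,n)=2^{n^2}.
\]
\end{theorem}
\begin{proof}
Differentiating $\tr W$ with respect to $r^*$ gives $r=0$, so any Jacobi module restricts to a $\Lambda$-module. By Proposition \ref{moduleprop}, it is simple even as a representation of $Q^0$, and hence stable.

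Let $M^0$ be the moduli space of simple representations of $Q^0$ of dimension $(1,n)$. It is smooth of dimension $m=11n^2+4n$. The relations define a section $\sigma$ of a vector bundle $\cE$ on $M^0$ of rank $11n^2+12n=m+8n$. Representations of $Q$ whose restrictions to $Q^0$ are simple form an open subscheme of $M(1,n)$ containing $M_W(1,n)$. This subscheme is the total space of $\cE^{\vee}$, and $\tr W$ is the function on it given by pairing with $\sigma$.

The zero scheme of $\sigma$ consists of $2^{n^2}$ reduced points, by Proposition \ref{moduleprop}. Near each of them, we can therefore choose co-ordinates $z_1,\ldots,z_m$ and a frame of $\cE$ in which $\sigma=(z_1,\ldots,z_m,0,\ldots,0)$. In the dual fibre co-ordinates $w_j$, we have $\tr W=\sum_{j\le m}z_jw_j$. Its critical scheme is the linear subspace of the fibre over $z=0$ on which $w_1,\ldots,w_m$ vanish, so is $\bA^{8n}$. This has Euler characteristic $1$ and Behrend function $(-1)^{8n}=1$.
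\end{proof}

The loops in $Q$ and the short cycles in $W$ can be removed.

\begin{corollary}\label{noloopcor}
There is a quiver $Q'$ with four vertices and without loops or $2$-cycles, together with a polynomial potential $W'$, such that
\[
\DT(1,n,n,n)=2^{n^2}\quad\text{for all }n\ge 1,
\]
for all $Z$ in a non-empty open set. The stability data of $(Q',W')$ are not analytic for any $Z$ sending the vertices to the upper half plane.
\end{corollary}
\begin{proof}
Replace the vertex $1$ of $Q$ with a chain $1_a\xrightarrow{\alpha_1}1_b\xrightarrow{\alpha_2}1_c$. Arrows which ended at $1$ now end at $1_a$, and those which started at $1$ now start at $1_c$. Define $W'$ by inserting $\alpha_2\alpha_1$ at each passage of a cycle through $1$.

Consider those $Z$ for which the vertices $1_a$ and $1_b$ have larger phase than every $d_n:=(1,n,n,n)$. This holds whenever both have larger phase than $(1,0,0,0)$ and $(0,1,1,1)$, which is a non-empty open condition. Each $\alpha_i$ is the only arrow leaving its source, so its kernel is a subrepresentation. The $\alpha_i$ are therefore invertible in any semistable representation of dimension $d_n$.

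The stack of representations with $\alpha_1,\alpha_2$ invertible is isomorphic to the stack of representations of $Q$, compatibly with the potentials. The resulting Jacobi modules of dimension $d_n$ are simple. Indeed, a subrepresentation consists of subspaces $U_0\subset V_0$ and $U_a\subset U_b\subset U_c\subset V_1$, and $(U_0,U_c)$ is a subrepresentation for $Q$. It is thus zero or everything, and in the latter case $U_a\supset KU_c=V_1$. The moduli scheme is hence that of Theorem \ref{mainthm}.

The pairing of $d_n$ with the vertex $0$ is $\pm 8n$, so $|a(d_n)|$ is bounded below by a positive multiple of $2^{n^2}$. For generic $Z$ in our open set, Corollary \ref{genericcor} shows that the stability data are not analytic. Their total automorphism $A_V$ is therefore not analytic. Since it is independent of $Z$, Proposition \ref{criterionprop} gives the last statement.
\end{proof}

\subsection{An upper bound}

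Say that $d$ is \emph{coprime} for $Z$ if no dimension vector $0<d'<d$ has the same phase as $d$.

\begin{proposition}\label{upperprop}
For any quiver with polynomial potential, there exists $C$ such that $|\DT(d)|\le e^{C|d|^2}$ for all $Z$ and all $d$ coprime for $Z$.
\end{proposition}
\begin{proof}
By \cite{Kin}, $M(d)$ is the quotient of a level set $P$ of the moment map by a free action of $U:=(\prod_iU(d_i))/U(1)$. Here $P$ is defined by quadratic equations in a real vector space of dimension $O(|d|^2)$. The squared norm descends to a proper function $\varrho$ on $M(d)$.

Let $P'\subset P$ be an invariant subset defined by polynomial equations and at most one weak inequality, all of degree bounded in terms of $W$. By the Thom--Milnor bound \cite{Mil}, the sum of its Betti numbers is $\exp O(|d|^2)$. The ring $H^*(BU,\Q)$ is polynomial on $O(|d|)$ generators, so has rank $\exp O(|d|^2)$ in degrees up to $\dim P$. The spectral sequence of the fibration $P'\to P'/U\to BU$ then gives the same bound for the Betti numbers of $P'/U$. The implied constants depend only on the quiver and the potential.

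Applied to the critical locus, this shows that $f:=\tr W$ has at most $\exp O(|d|^2)$ critical values. By the formula for $\nu$ in \S\ref{DTsn}, a critical value $c$ contributes
\[
\pm\Big(\chi(f^{-1}(c))-\int_{f^{-1}(c)}\chi(F_p)\,d\chi\Big)
\]
to $\DT(d)$. The integral is the Euler characteristic of the nearby cycles of $f$, so equals $\chi(f^{-1}(c+\varepsilon)\cap\{\varrho\le R\})$ for $0<\varepsilon\ll 1/R\ll 1$; see \cite[Chapter 4]{Dim} for this formalism. Both terms are thus Euler characteristics of sets of the form $P'/U$, and the result follows.
\end{proof}

\begin{remark}
The potentials in Theorem \ref{mainthm} and Corollary \ref{noloopcor} are inhomogeneous, and the modules counted are not nilpotent, as is permitted in \cite{JS,KS2}. Our arguments do not decide whether an exponential bound holds at generic $Z$ for homogeneous or generic potentials. Nor do they determine the growth along the multiples of a single dimension vector.
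\end{remark}

\end{document}
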